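\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathcal C}
\def\M{\mathcal M}
\def\ZC{\mathcal Z(\mathcal C)}
\def\CA{\mathcal A}
\def\I{\mathcal I}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\one{{\bf 1}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
\def\tev{\widetilde{\mathrm{ev}}}
\def\tcoev{\widetilde{\mathrm{coev}}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\Ann[3]{A_{#1#2}^{\;\;\;\;#3}}

\begin{document}

\begin{center}\Large
Factorization constraints and boundary conditions\\ in finite logarithmic CFT
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
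The chiral data of a finite conformal field theory form a modular tensor category $\C$ that need not be semisimple, and its boundary fields form a symmetric Frobenius algebra $A$ in $\C$. The existing general constructions of correlators require $A$ to be special. We show that the Cardy condition has a solution in which no bulk field decouples from the boundary if and only if $A$ is exact, which is a strictly weaker requirement. The solution is unique and modular invariant. This establishes the two genus-one sewing constraints for every pivotal module category over $\C$.

As a consequence, all annulus coefficients are pairings of boundary states in the classifying algebra. For rational theories this reduces to the known formula in terms of reflection coefficients. We also give logarithmic examples whose bulk algebra is not the full center of any special symmetric Frobenius algebra.
\end{abstract}

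\section{Introduction}

Conformal field theory (CFT) on world sheets with boundary describes open strings and critical systems with an edge. Some of these systems, e.g.\ dense polymers, lead to \emph{logarithmic} theories, in which representations of the chiral algebra are not completely reducible. We consider \emph{finite} theories, for which the representations form a modular tensor category $\C$, semisimple or not. The semisimple ones are the rational theories.

Correlators must be compatible with cutting the world sheet. Lewellen \cite{Le} listed six basic constraints. Four of them concern spheres and discs. The other two, the genus-one constraints, are modular invariance on the torus and the Cardy condition \cite{Ca}. The latter says that an annulus has the same correlator whether it is factorized through boundary fields or through bulk fields.

In a rational theory all constraints are solved by a special symmetric Frobenius algebra $A$ in $\C$ \cite{FRS,KR}; see \cite{KH} for a recent treatment by module categories. The elementary boundary conditions $N$ then correspond to the one-dimensional representations $b_N$ of a semisimple commutative algebra $\CA=\bigoplus_q\CA_q$, the classifying algebra \cite{FSS1}. Stigner \cite{St} obtained from bulk factorization the annulus coefficients in the form
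\be\label{St}
 \Ann kMN=\frac{\dim(M)\dim(N)\,S_{0,0}^2}{\dim(A)}\sum_{q}\frac{S_{k,q}}{S_{0,q}}
 \sum_{\alpha,\alpha'}(\omega^{-1})_{\bar q\alpha',q\alpha}\;b_N^{q,\alpha}\,b_M^{\bar q,\alpha'},
\ee
where $\omega$ is a non-degenerate bilinear form on $\CA$.

Beyond semisimplicity the following is known. The annulus was factorized in the Cardy case $A=\one$ in \cite{FGSS}, see also \cite{HR}. Modular invariant bulk algebras were obtained from automorphisms of ribbon Hopf algebras in \cite{FSS2}. Woike \cite{Wo} constructed all open-closed correlators from any \emph{special} symmetric Frobenius algebra, and showed that these are all the solutions under an additional compatibility assumption on bulk and boundary. Fuchs and Schweigert \cite{FS3} had proposed a more general input, namely any pivotal module category over $\C$, and had verified the four genus-zero constraints for it. To our knowledge the genus-one constraints have remained open in that generality.

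In this paper we prove them, and we show that the class of theories cannot be enlarged further, as long as no bulk field decouples from the boundary. A symmetric Frobenius algebra admits such a solution of the Cardy condition precisely if it is \emph{exact}. The solution is then unique and modular invariant. Its annulus coefficients are
\[
 \Ann kMN=\Omega_k(\beta_N,\beta_M),
\]
where $\beta_N\in\CA$ is an explicit boundary state and the bilinear forms $\Omega_k$ depend only on the bulk algebra. This contains \eqref{St}, and it remains valid when $\CA$ has nilpotent elements or the dimensions of the boundary conditions vanish. By \cite{FS1} our result also provides bulk correlators at every genus. We do not construct correlators for arbitrary world sheets with boundary.

For a special algebra, one can project onto bulk fields by averaging over $A$. In general there is no such projector. What replaces it is the fact that a projective object of $\C$ acts on an exact module category as a projective bimodule.

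In section 2 we collect the traces that we need, and in section 3 we formulate the genus-one constraints. They are solved in section 4, which ends with the main theorem. Section 5 treats the annulus coefficients and the classifying algebra, gives an example, and compares with earlier results.

\section{Modular tensor categories and traces}

A modular tensor category $\C$ is for us a finite ribbon category over $\mathbb C$ with non-degenerate braiding. We take it to be strict and strictly pivotal. Its simple objects are $U_k$, $k\in\I$, with $U_0=\one$. They have projective covers $P_k$, and we fix an epimorphism $e\colon P_0\to\one$. The letters $P,P'$ always denote projective objects of $\C$.

\emph{Juxtaposition denotes the tensor product}, or the action on a module category. It binds more strongly than the composition $\circ$, and an object also stands for its identity morphism. The dualities are $\ev_X\colon X^*X\to\one$, $\coev_X\colon\one\to XX^*$, $\tev_X\colon XX^*\to\one$ and $\tcoev_X\colon\one\to X^*X$. The partial traces of $f\colon XW\to YW$ and $g\colon WX\to WY$ are
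\[
 r_W(f)=Y\tev_W\circ fW^*\circ X\coev_W,\qquad
 l_W(g)=\ev_WY\circ W^*g\circ\tcoev_WX .
\]

The category $\C$ has a \emph{modified trace} $t_P\colon\End(P)\to\mathbb C$, unique up to a scalar \cite{GR,SS}, which we fix. It is cyclic and satisfies $t_{PW}=t_P\circ r_W$ and $t_{WP}=t_P\circ l_W$. For every object $X$, the pairing $t_P(h\circ p)$ between $h\in\Hom(X,P)$ and $p\in\Hom(P,X)$ is non-degenerate.

\subsection{Algebras and module categories}

A \emph{Frobenius algebra} is an algebra $(A,m,\eta_A)$ with a form $\varepsilon\colon A\to\one$ such that $\kappa_A=\varepsilon\circ m$ is non-degenerate. It then has a coproduct $\Delta$ with counit $\varepsilon$. It is \emph{symmetric} if $\kappa_A=r_A(A\kappa_A)$. A \emph{special} Frobenius algebra has $m\circ\Delta$ equal to a non-zero multiple of the identity, so it is separable.

Let $\M$ be a finite abelian category with a left $\C$-action that is exact in each variable. The letters $Q,Q'$ denote projective objects of $\M$. Every $XQ$ is again projective. We call $M\in\M$ \emph{regular} if $PM$ is projective for all $P$. Thus $\M$ is \emph{exact} \cite{EO} if and only if all its objects are regular. An algebra $A$ is exact if its category $\C_A$ of right modules is. By \cite[Theorem 7.1]{CSZ} these are the finite products of simple algebras. Free modules $XA$ are always regular, and hence separable algebras are exact.

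A \emph{module trace} (c.f.\ \cite{Sc,SS}) is a cyclic family of linear maps $s_Q\colon\End(Q)\to\mathbb C$ such that
\be\label{modtr}
 s_{XQ}=s_Q\circ l_X
\ee
and such that, for all $M$, the pairing $s_Q(y\circ x)$ between $y\in\Hom(M,Q)$ and $x\in\Hom(Q,M)$ is non-degenerate.

For any symmetric Frobenius algebra $A$, the category $\C_A$ has a module trace with
\be\label{sA}
 s_{PA}(f)=t_P(P\varepsilon\circ f\circ P\eta_A).
\ee
To see cyclicity, let $f\colon PA\to P'A$ and $g\colon P'A\to PA$ be module morphisms, and set $f_0=f\circ P\eta_A$ and $g_0=g\circ P'\eta_A$. Then
\begin{align*}
 s_{PA}(g\circ f)&=t_P(P\kappa_A\circ g_0A\circ f_0)
 =t_{P'}\big(r_A(f_0\circ P\kappa_A\circ g_0A)\big)\\
 &=t_{P'}\big(P'r_A(A\kappa_A)\circ f_0A\circ g_0\big)=s_{P'A}(f\circ g).
\end{align*}
Every projective module is a summand of some $PA$, so $s$ has a unique cyclic extension to all projective modules. It inherits \eqref{modtr} from $t$. Finally, $x\mapsto x\circ P\eta_A$ and $y\mapsto P\varepsilon\circ y$ are isomorphisms $\Hom_A(PA,M)\cong\Hom_\C(P,M)$ and $\Hom_A(M,PA)\cong\Hom_\C(M,P)$. They carry the pairing given by $s$ to the one given by $t$, which proves non-degeneracy.

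From now on $\M$ is equipped with a module trace $s$.

\subsection{Disc correlators}\label{disc}

Let $M$ be regular and $f\colon XM\to YM$. There is a unique $\tr_M(f)\colon X\to Y$ with
\be\label{trdef}
 t_P(h\circ\tr_M(f)\circ p)=s_{PM}(hM\circ f\circ pM)
 \quad\text{for all }p\colon P\to X,\ h\colon Y\to P.
\ee
Indeed, by non-degeneracy of $t$ the right hand side defines a map $\Hom(P,X)\to\Hom(P,Y)$. By cyclicity this map is natural in $P$, so it is composition with a unique morphism. Clearly $\tr_M$ is natural in $X$ and $Y$. For regular $M$ and $N$ we moreover have
\begin{align}
 \tr_M(Wf)&=W\tr_M(f), &&f\colon XM\to YM,\label{T1}\\
 \tr_N(Yq\circ f)&=\tr_M(f\circ Xq), &&f\colon XN\to YM,\ q\colon M\to N,\label{T2}\\
 \tr_{WM}(f)&=r_W(\tr_M(f)), &&f\colon XWM\to YWM.\label{T3}
\end{align}
Upon insertion in \eqref{trdef}, equation \eqref{T2} becomes the cyclicity of $s$, and \eqref{T3} becomes $t_{PW}=t_P\circ r_W$. For \eqref{T1}, take $p\colon P\to WX$ and $h\colon WY\to P$. Write $p=Wp'\circ\coev_WP$ with $p'\colon W^*P\to X$, and set $h'=l_W(\coev_WP\circ h)$. Cyclicity and the left partial trace properties give
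\begin{align*}
 s_{PM}(hM\circ Wf\circ pM)&=s_{W^*PM}(h'M\circ f\circ p'M)\\
 &=t_{W^*P}(h'\circ\tr_M(f)\circ p')=t_P(h\circ W\tr_M(f)\circ p).
\end{align*}

A \emph{boundary field} is a morphism $u\colon XM\to N$. Equivalently it is a morphism from $X$ to the internal Hom $[M,N]\in\C$. The disc correlator of $u$ and $v\colon YN\to M$ is
\[
 \pair uv:=\tr_N(u\circ Xv)\colon\ XY\to\one .
\]
It is invariant under rotation, since \eqref{T2}, \eqref{T3} and \eqref{T1} yield
\be\label{rot}
 \pair vu=\tr_{YN}\big(Y(u\circ Xv)\big)=r_Y\big(Y\pair uv\big).
\ee
It is also non-degenerate:
\be\label{nondeg}
 v\neq0\quad\Longrightarrow\quad\pair uv\neq0\ \text{ for some }X\text{ and }u.
\ee
To prove this we may precompose with a projective cover of $Y$ and so assume $Y=P$. Choose $y\colon M\to PN$ with $s_{PN}(y\circ v)\ne0$. Then $\tr_N(y\circ v)\neq0$, and $u=\ev_PN\circ P^*y$ gives $\pair uv=\ev_P\circ P^*\tr_N(y\circ v)\neq0$.

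By \eqref{rot} and \eqref{nondeg}, $[M,M]$ is a symmetric Frobenius algebra, whose form is $\tr_M$ of the evaluation $[M,M]M\to M$. For $M=A$ in $\C_A$ we get back $(A,\varepsilon)$. If $\M$ is exact, then $\M\simeq\C_{[L,L]}$ for a generator $L$ \cite{EO}. Thus the exact module categories with a module trace are the categories of modules over exact symmetric Frobenius algebras.

These include the pivotal module categories of \cite{FS3}. Such a category is exact by definition, and its internal trace makes each $[L,L]$ a symmetric Frobenius algebra \cite{Sh2}. The module trace \eqref{sA} obtained from a generator $L$ does not change when a summand is added to $L$. Hence it reproduces the given forms on all the algebras $[M,M]$.

\subsection{The full center}

The \emph{full center} of $\M$ is the end $F=\int_M[M,M]$ \cite{Da,Sh1,FS2}. It comes with a natural family $a_M\colon FM\to M$ such that
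\[
 \varphi\ \longmapsto\ \varphi_M:=a_M\circ\varphi M
\]
is a bijection from $\Hom_\C(X,F)$ to the natural families $XM\to M$. It is a commutative algebra in the Drinfeld center $\ZC\simeq\C\boxtimes\C^{\rm rev}$. The product $\mu$, the unit $\eta$ and the half-braiding $\gamma_X\colon FX\to XF$ are determined by
\be\label{Fdef}
 \mu_M=a_M\circ Fa_M,\qquad \eta_M=\id_M,\qquad Xa_M\circ\gamma_XM=a_{XM}.
\ee
For $\varphi\colon U\to F$ we define $\varphi^X\colon X^*UX\to F$ by
\be\label{conj}
 \varphi^X:=\ev_XF\circ X^*\gamma_X\circ X^*\varphi X,
 \qquad\text{so that}\qquad(\varphi^X)_M=\ev_XM\circ X^*\varphi_{XM}.
\ee

\section{The genus-one constraints}

Given a symmetric Frobenius algebra $A$ of boundary fields, the genus-zero constraints ask for a commutative symmetric Frobenius algebra $B$ in $\ZC$ and a central algebra morphism $B\to A$ \cite{KR,FS3}. Such a morphism is the same as an algebra morphism in $\ZC$ from $B$ to the full center $F$ of $\C_A$ \cite{Da}. The kernel of the latter consists of the bulk fields that decouple from the boundary. We require it to vanish.

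Accordingly, a \emph{bulk algebra} is a unital subalgebra $B\subseteq F$ in $\ZC$ together with a morphism $\lambda_B\colon B\to\one$ in $\ZC$ that makes it a symmetric Frobenius algebra. The two-point function on the sphere is $\kappa_B=\lambda_B\circ\mu$.

\subsection{The Cardy condition}

Consider an annulus with regular boundary conditions $N$ and $M$ and boundary fields $u\colon UN\to N$ and $v\colon VM\to M$. Bulk factorization cuts it into two discs, joined by the inverse of $\kappa_B$. Let $u^\dagger\colon U\to B$ be the bulk field that represents the first disc:
\be\label{dagger}
 \kappa_B\circ u^\dagger\psi=\pair u{\psi_N}\qquad\text{for all }\psi\colon Y\to B.
\ee
The double of the annulus is a torus with two marked points. In the bulk channel its conformal blocks are the natural families $UXV\to X$, and the factorized correlator is
\be\label{closed}
 C_X(u,v):=X\pair{a_M}v\circ\gamma_XV\circ u^\dagger XV .
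\ee
Such a family is determined by the numbers $t_P(C_P(u,v)\circ g)$ with $g\colon P\to UPV$. Boundary factorization instead gives a trace over the space $\Hom(P,[M,N])=\Hom(PM,N)$ of boundary fields that run around the annulus. The \emph{Cardy condition} for $(M,N)$ is the equality
\be\label{cardy}
 t_P\big(C_P(u,v)\circ g\big)=\Tr_{\Hom(PM,N)}\big(x\mapsto u\circ Ux\circ G\big),
 \qquad G:=UPv\circ gM,
\ee
for all $u,v,P$ and $g$. For semisimple $\C$ it is enough to take $P=U_k$, and this is the Cardy condition of \cite{KR}, with its constant absorbed in $t$. In the language of the three-dimensional theory of \cite{DGGPR}, which we will not need, the two sides are invariants of ribbon graphs in $S^3$ and in $S^2\times S^1$. These are the two evaluations that are compared in \cite{St}.

From \eqref{T1} and \eqref{Fdef} we get $C_X(u,v)=\tr_M(u^\dagger_{XM}\circ UXv)$. Thus \eqref{cardy} is equivalent to
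\be\label{cardy2}
 s_{PM}\big(u^\dagger_{PM}\circ G\big)=\Tr_{\Hom(PM,N)}\big(x\mapsto u\circ Ux\circ G\big).
\ee

\subsection{Modular invariance}

Let $c$ and $\theta$ be the braiding and twist of $\ZC$, and write $c^2_{X,Y}=c_{Y,X}\circ c_{X,Y}$. The one-point blocks on the torus are the morphisms $B\to K$, where $K=\int^{X\in\ZC}X^*X$ has structure morphisms $i_X$. Define $\Delta_K$, $\varpi$ and $\cT$ by
\begin{gather*}
 \Delta_K\circ i_X=i_Xi_X\circ X^*\coev_XX,\qquad
 \varpi\circ i_Xi_Y=\ev_X\ev_Y\circ X^*c^2_{X,Y^*}Y,\\
 \cT\circ i_X=i_X\circ\theta_{X^*}X=i_X\circ X^*\theta_X .
\end{gather*}
With an integral $\Lambda\colon\one\to K$, set $\cS=\varpi K\circ K(\Delta_K\circ\Lambda)$. By \cite{Ly}, $\cS$ is invertible and $(\cS\circ\cT)^3$ is a non-zero multiple of $\cS^2$. We normalize $\Lambda$ so that
\be\label{ST}
 (\cS\circ\cT)^3=\cS^2 .
\ee
This is the usual normalization for $\C\boxtimes\C^{\rm rev}$, where the anomalies of the two factors cancel. The one-point correlator on the torus is
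\[
 \tau=i_B\circ\Phi B\circ\Delta,\qquad\Phi=\kappa_BB^*\circ B\,\coev_B,
\]
and $B$ is \emph{modular invariant} if $\cS\circ\tau=\tau$. By \cite{FS1}, a commutative symmetric Frobenius algebra with this property determines a consistent system of bulk correlators at all genera.

\section{Solving the constraints}

\subsection{Boundary states}

We first construct the bulk field that \eqref{cardy2} asks for. Let $N$ be any object of $\M$ and $u\colon UN\to N$. For projective $Q$ choose bases $x_\alpha$ of $\Hom(Q,N)$ and $y^\alpha$ of $\Hom(N,Q)$ with $s_Q(y^\alpha\circ x_{\alpha'})=\delta_{\alpha,\alpha'}$, and set
\be\label{j}
 j(u)_Q:=\sum_\alpha y^\alpha\circ u\circ Ux_\alpha .
\ee
This is a version of Higman's map for symmetric algebras. It is modeled on the Cardy condition of topological field theory, see e.g.\ \cite{CW}; for $\M=\C$ and $u=\id$ compare \cite{GR}.

For $q\colon Q\to Q'$, the maps $y\mapsto q\circ y$ and $x'\mapsto x'\circ q$ are adjoint by cyclicity of $s$. Hence \eqref{j} is natural in $Q$. A natural transformation between right exact functors extends uniquely from the projective objects, so \eqref{j} defines a morphism $j(u)\colon U\to F$. It is characterized by
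\be\label{jtrace}
 s_Q\big(j(u)_Q\circ G\big)=\Tr_{\Hom(Q,N)}\big(x\mapsto u\circ Ux\circ G\big)
 \qquad\text{for all }G\colon Q\to UQ .
\ee

We need four properties of $j$, besides its evident naturality in $U$. For $q\colon M\to N$ the maps $x\mapsto q\circ x$ and $y\mapsto y\circ q$ are adjoint. This gives, first,
\be\label{J1}
 j(q\circ f)=j(f\circ Uq)\qquad\text{for }f\colon UN\to M .
\ee
Second, if $u\colon UQ\to Q$ with $Q$ projective, then for \emph{every} $M$
\be\label{J2}
 j(u)_M=\sum_\alpha x_\alpha\circ u\circ Uy^\alpha ,
\ee
with dual bases $x_\alpha\colon Q\to M$ and $y^\alpha\colon M\to Q$. Indeed, the right hand side is natural in $M$ by the same adjointness, and it agrees with \eqref{j} for projective $M$.

Third, let $u\colon UN\to N$ and $\psi\colon Y\to F$. Moving the natural family $\psi_Q$ past $x_\alpha$ or $y^\alpha$ in \eqref{j} gives
\be\label{J3}
 \mu\circ j(u)\psi=j(u\circ U\psi_N),\qquad \mu\circ\psi j(u)=j(\psi_N\circ Yu).
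\ee
Fourth, with the boundary field $u^X:=X^*u\circ X^*U\tev_XN\colon (X^*UX)X^*N\to X^*N$,
\be\label{J4}
 j(u)^X=j(u^X).
\ee
To see this, take dual bases $x_\alpha\colon XQ\to N$ and $y^\alpha\colon N\to XQ$. By \eqref{modtr}, the morphisms $\hat x_\alpha=X^*x_\alpha\circ\tcoev_XQ$ and $\hat y^\alpha=\ev_XQ\circ X^*y^\alpha$ are dual bases of $\Hom(Q,X^*N)$ and $\Hom(X^*N,Q)$. Since $x_\alpha=\tev_XN\circ X\hat x_\alpha$, equation \eqref{conj} gives
\[
 (j(u)^X)_Q=\sum_\alpha\hat y^\alpha\circ X^*u\circ X^*Ux_\alpha
 =\sum_\alpha\hat y^\alpha\circ u^X\circ X^*UX\hat x_\alpha=j(u^X)_Q .
\]

\subsection{Exactness}

The following two statements say that exactness amounts to all bulk fields being obtainable from the boundary.
\begin{itemize}
\item[(E1)] \emph{If $\M$ is exact, then every morphism $\varphi\colon P\to F$ equals $j(u)$ for some $u\colon PQ\to Q$ with $Q$ projective.}
\item[(E2)] \emph{If $\eta\circ e$ is a finite sum of morphisms $j(u_i)$, with $u_i\colon P_0N_i\to N_i$ and $N_i$ regular, then $\M$ is exact.}
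\end{itemize}

To prove (E1), write $\M$ as the category of modules over a finite-dimensional algebra $R$. Right exact endofunctors of $\M$ then correspond to $R$-bimodules. Let $E$ be the bimodule of the functor $M\mapsto PM$. We show that $E$ is projective, by an argument that goes back to \cite{AR}. The functor is exact, so $E$ is projective as a right module. A projective bimodule resolution of $E$ therefore splits on the right, and applying $-\otimes_RL$ turns it into a projective resolution of $E\otimes_RL=PL$, for any module $L$. Thus
\[
 \Ext^1_{R|R}\big(E,\Hom_{\mathbb C}(L,L')\big)\cong\Ext^1_R(PL,L')=0,
\]
where the last step is the exactness of $\M$. Every simple bimodule is of the form $\Hom_{\mathbb C}(L,L')$, so $E$ is projective.

Now let $Q$ be a projective generator of $\M$. The evaluation $\Hom(Q,M)\otimes_{\mathbb C}Q\to M$ is an epimorphism of right exact functors of $M$. Hence the family $\varphi_M$ lifts to a natural family $PM\to\Hom(Q,M)\otimes_{\mathbb C}Q$. The trace identifies $\Hom(Q,M)$ with $\Hom(M,Q)^*$, so the lift is a natural family of linear maps $\Hom(M,Q)\to\Hom(PM,Q)$. By the Yoneda lemma it has the form $y\mapsto u\circ Py$ for some $u\colon PQ\to Q$. Thus $\varphi_M=\sum_\alpha x_\alpha\circ u\circ Py^\alpha$, which is $j(u)_M$ by \eqref{J2}.

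To prove (E2), choose epimorphisms $q_i\colon Q_i\to N_i$. As $P_0N_i$ is projective, $u_i$ factors through $q_i$. By \eqref{J1} we may therefore replace each $N_i$ by $Q_i$. Then \eqref{J2} shows that, for every $M$, the morphism $eM=(\eta\circ e)_M$ factors through a projective object. So does $PeM\colon PP_0M\to PM$. The latter is a split epimorphism, because $Pe\colon PP_0\to P$ is one. Hence $PM$ is projective.

\subsection{Existence}\label{exist}

Let $\M$ be exact. Applying (E1) to a projective cover of $F$, we can choose a boundary field $w$ for which $j(w)$ is an epimorphism onto $F$. We claim that there is a morphism $\lambda\colon F\to\one$, necessarily unique, with
\be\label{lambda}
 \lambda\circ j(u)=\tr_N(u)\qquad\text{for all }N\text{ and all }u\colon UN\to N .
\ee
For any $v\colon VQ\to Q$, equations \eqref{j}, \eqref{T2} and \eqref{J2} give
\begin{align*}
 \pair{j(u)_Q}v&=\sum_\alpha\tr_Q\big(y^\alpha\circ u\circ U(x_\alpha\circ v)\big)\\
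 &=\sum_\alpha\tr_N\big(u\circ U(x_\alpha\circ v\circ Vy^\alpha)\big)=\pair u{j(v)_N}.
\end{align*}
By (E1) we can take $V=P_0$ and $j(v)=\eta\circ e$. The identity then reads
\be\label{lam2}
 \pair{a_Q}v\circ j(u)P_0=\tr_N(u)\circ Ue .
\ee
For $u=w$ it shows that $\pair{a_Q}v$ vanishes on $F\otimes\ker e$. Hence $\pair{a_Q}v=\lambda\circ Fe$ for some $\lambda$. Canceling the epimorphism $Ue$ in \eqref{lam2} gives \eqref{lambda}.

Next we check that $\lambda$ is a morphism in $\ZC$. By \eqref{J4}, \eqref{lambda}, \eqref{T3} and \eqref{T1},
\[
 \lambda\circ j(u)^X=\tr_{X^*N}(u^X)=r_{X^*}\big(X^*\,\tr_N(u)\,\tev_X\big)=\ev_X\circ X^*\tr_N(u)X .
\]
Bending the $X^*$-line turns this into $X\lambda\circ\gamma_X\circ j(u)X=\lambda X\circ j(u)X$. Taking $u=w$ gives $X\lambda\circ\gamma_X=\lambda X$.

Set $\kappa=\lambda\circ\mu$. From \eqref{J3} and \eqref{lambda} we obtain
\be\label{adj}
 \kappa\circ j(u)\psi=\pair u{\psi_N},\qquad\kappa\circ\psi j(u)=\pair{\psi_N}u .
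\ee
With $u=w$ and $\psi=\id_F$, equation \eqref{rot} shows that $\kappa=r_F(F\kappa)$. If $\psi\neq0$, then some $\psi_N$ is non-zero, and so $\kappa\circ F\psi\neq0$ by \eqref{nondeg}. Thus $\kappa$ induces a monomorphism $F\to F^*$. It is an isomorphism, since the two objects have the same length.

Hence $(F,\lambda)$ is a bulk algebra. That $F$ is symmetric Frobenius was known \cite{FS2}; the additional information is \eqref{adj}. Comparing it with \eqref{dagger} we find $u^\dagger=j(u)$. Now \eqref{jtrace} with $Q=PM$ is precisely \eqref{cardy2}. The Cardy condition therefore holds for all $M$ and $N$.

\subsection{Necessity and uniqueness}

Let $A$ be any symmetric Frobenius algebra and $\M=\C_A$. Suppose that a bulk algebra $(B,\lambda_B)$ satisfies the Cardy condition for the pair $(A,A)$.

Take both boundary fields to be the product $m\colon AA\to A$. As $g$ varies, $G=UPm\circ gA$ runs through all module morphisms $PA\to UPA$. Comparing \eqref{cardy2} with \eqref{jtrace} therefore gives $m^\dagger=j(m)$. In particular $j(m)$ factors through $B$. So do all the $j(m)^X$, because $B$ is a subobject of $F$ in $\ZC$. We claim that
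\be\label{span}
 B=\sum_{X\in\C}\mathrm{im}\big(j(m)^X\big).
\ee
If not, there is a non-zero $\psi\colon Y\to B$ with $\kappa_B\circ j(m)^X\psi=0$ for all $X$. Since $\kappa_B$ is a morphism in $\ZC$, we have
\[
 X\kappa_B\circ\gamma_XB\circ j(m)X\psi=\kappa_BX\circ B\gamma_X^{-1}\circ j(m)X\psi .
\]
Bending the outgoing $X$-line to the left turns the left hand side into $\kappa_B\circ j(m)^X\psi$. Bending it to the right turns the right hand side into $\kappa_B\circ j(m)\psi^{X^*}$, because $\gamma_X^{-1}=\tev_XBX\circ X\gamma_{X^*}X\circ XB\,\tcoev_X$. Thus
\[
 0=\kappa_B\circ m^\dagger\psi^{X^*}=\pair m{(\psi^{X^*})_A}.
\]
Non-degeneracy of $\kappa_A$ gives $(\psi^{X^*})_A=0$, and so $\psi_{X^*A}=0$ by \eqref{conj}. Every module is a quotient of a free one, so $\psi=0$. This contradiction proves \eqref{span}.

Finitely many $X$ suffice in \eqref{span}, and $P_0$ is projective. Hence $\eta\circ e=\sum_ij(m)^{X_i}\circ p_i$ for suitable $p_i\colon P_0\to X_i^*AX_i$. By \eqref{J4} and naturality of $j$, the $i$-th term is $j(u_i)$ for a boundary field $u_i$ on the regular module $X_i^*A$. By (E2), $A$ is exact.

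Section \ref{exist} now applies, so \eqref{span} holds for $(F,\lambda)$ as well. Therefore $B=F$. Setting $\psi=\eta$ in \eqref{dagger} gives $\lambda_B\circ j(m)=\tr_A(m)=\lambda\circ j(m)$. Both forms are morphisms in $\ZC$, so they agree on every $j(m)^X$. By \eqref{span}, $\lambda_B=\lambda$.

\subsection{The torus}

Let $\M$ again be exact. In this subsection all objects and morphisms are in $\ZC$. A commutative symmetric Frobenius algebra has trivial twist \cite[Proposition 2.25]{FFRS}, so $\theta_F=\id_F$ and $\cT\circ\tau=\tau$.

A left $F$-module $(Y,\rho)$ is \emph{local} if $\rho\circ c^2_{F,Y}=\rho$. We use two results of Shimizu and Yadav. For indecomposable exact $\M$, the algebra $F$ is indecomposable and exact, and its Frobenius-Perron dimension satisfies $\mathrm{FPdim}(F)^2=\mathrm{FPdim}(\ZC)$ \cite[section 1.1]{SY2}. The local modules over an indecomposable commutative exact algebra $F$ in $\ZC$ form a finite tensor category of dimension $\mathrm{FPdim}(\ZC)/\mathrm{FPdim}(F)^2$ \cite{SY1}. Here this number is $1$, so every local module is a direct sum of copies of $F$. A general exact $\M$ is a direct sum of indecomposable ones \cite{EO}, and $F$ is the product of their full centers. In either case \emph{every local $F$-module has trivial twist}.

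For $W\in\ZC$ consider
\[
 \Pi_W:=\mu W\circ Fc^2_{F,W}\circ\Delta W\ \in\End(FW).
\]
In the semisimple case this is a multiple of the projector onto the local part of $FW$ \cite{KO,FFRS}. In general it need not be a multiple of a projector, but we show that its image is still local.

By the Frobenius property, $\Pi_W$ is an endomorphism of the free left module $FW$. Commutativity and naturality of the braiding give $F\mu\circ c_{F,F}F\circ F(\Delta\circ\eta)=F\mu\circ(\Delta\circ\eta)F=\Delta$. Multiplying from the right with a further factor $F$, we get
\be\label{comm}
 F\mu\circ c_{F,F}F\circ F\Delta=\Delta\circ\mu .
\ee
Let $\sigma_1,\sigma_2,\sigma_3$ be the braid generators acting on the four factors $FFFW$; words in them denote composites. Let $\mu_3\colon FFF\to F$ be the triple product, so that $\mu_3W$ absorbs $\sigma_1$ and $\sigma_2$. We have $\sigma_2\sigma_3^2\sigma_2\sigma_3^2=\sigma_2^2\sigma_3\sigma_2^2\sigma_3$, since both words equal $(\sigma_2\sigma_3)^3$. Hence
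\begin{align*}
 \mu W\circ c^2_{F,FW}\circ F\Pi_W
 &=\mu_3W\circ(\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1\sigma_3^2)\circ F\Delta W\\
 &=\mu_3W\circ(\sigma_3\sigma_2^2\sigma_3\sigma_1)\circ F\Delta W\\
 &=\mu W\circ Fc^2_{F,W}\circ(F\mu\circ c_{F,F}F\circ F\Delta)W\\
 &=\Pi_W\circ\mu W=\mu W\circ F\Pi_W .
\end{align*}
The third step uses $\sigma_3\sigma_2^2\sigma_3=Fc^2_{FF,W}$, and the fourth uses \eqref{comm}. Thus the image of $\Pi_W$ is local, and $\theta_{FW}\circ\Pi_W=\Pi_W$.

The family $\pi_W:=\lambda W\circ\Pi_W$ is natural in $W$. It follows that $\pi_W\circ F\theta_W=\theta_W\circ\pi_W=\pi_W$. The definitions of $\tau$ and $\varpi$ give $\varpi\circ\tau i_X=\ev_X\circ\pi_{X^*}X$, and therefore
\[
 \varpi\circ\tau\cT=\varpi\circ\tau K .
\]
Sliding the twist along $\coev_X$ shows that $K\cT\circ\Delta_K=\cT K\circ\Delta_K$. Inserting these two identities in the definition of $\cS$, we find that $\cT$ fixes $\cS\circ\tau$ as well as $\tau$. By \eqref{ST}, $\cS^2$ commutes with $\cS\circ\cT$, and hence with $\cT$. So
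\[
 \cS^2\circ\tau=(\cS\circ\cT)^3\circ\tau=\cS\circ\cT\circ\cS^2\circ\tau=\cS^3\circ\tau,
\]
that is, $\cS\circ\tau=\tau$. We have now proved our main result.

\begin{theorem}
Let $A$ be a symmetric Frobenius algebra in a modular tensor category $\C$, not necessarily semisimple.
\begin{itemize}
\item[\rm(i)] There is a bulk algebra that satisfies the Cardy condition for $(A,A)$ if and only if $A$ is exact.
\item[\rm(ii)] This bulk algebra is unique. It is the full center $F$ with the form \eqref{lambda}.
\item[\rm(iii)] It satisfies the Cardy condition \eqref{cardy} for all $A$-modules $M$ and $N$ and all boundary fields, and it is modular invariant.
\end{itemize}
\end{theorem}

By section \ref{disc}, the theorem covers every pivotal module category over $\C$.

\section{The annulus partition functions}

From now on $A$ is exact and $\M=\C_A$. The \emph{classifying algebra} is the commutative complex algebra
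\[
 \CA:=\Hom_\C(\one,F)=\End(\id_\M).
\]
The \emph{boundary state} of $N\in\M$ is $\beta_N:=j(\id_N)\in\CA$. We write $d_N:=\tr_N(\id_N)\in\mathbb C$ for the correlator of the empty disc. An element $z\in\CA$ acts on a simple module $N$ by a scalar $b_N(z)$, the \emph{reflection coefficient}.

\subsection{The annulus coefficients}

The annulus partition function is the character of $[M,N]$. Its coefficients are thus the Jordan-H\"older multiplicities of the $U_k$ in $[M,N]$, i.e.\ $\Ann kMN=\dim_{\mathbb C}\Hom(P_kM,N)$. For each $k\in\I$ define a bilinear form on $\CA$ by
\be\label{Omega}
 \Omega_k(z,z'):=t_{P_k}\big(P_k\kappa\circ\gamma_{P_k}F\circ zP_kz'\big).
\ee
It involves only the bulk algebra. In \eqref{cardy} we take $U=V=\one$ and $P=P_k$, and let $u$, $v$ and $g$ be identities. By \eqref{adj} we have $\pair{a_M}{\id_M}=\kappa\circ F\beta_M$, and we obtain
\be\label{main}
 \Ann kMN=\Omega_k(\beta_N,\beta_M)
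\ee
for all $k\in\I$ and all boundary conditions $M$ and $N$, elementary or not.

\subsection{The classifying algebra}\label{class}

By \eqref{jtrace}, $\beta_N$ is additive on short exact sequences. If $Q$ is the projective cover of a simple module, then $s_Q((\beta_N)_Q)$ is the multiplicity of that module in $N$. Hence two boundary conditions have the same boundary state if and only if they have the same composition factors. This agrees with the linear independence of internal characters \cite{Sh1}. For simple $N$, equations \eqref{J3} and \eqref{adj} give
\be\label{refl}
 z\cdot\beta_N=b_N(z)\,\beta_N,\qquad\kappa\circ\beta_Nz=d_N\,b_N(z).
\ee

It follows that \emph{$\CA$ is semisimple if and only if $\M$ is}. If $\M$ is semisimple, then $\CA$ is the algebra of functions on the set of simple modules. Otherwise let $N$ be simple and not projective, with projective cover $q\colon Q\to N$. By \eqref{j}, $(\beta_N)_Q=y\circ q$ for some $y\colon N\to Q$. Thus $b_N(\beta_N)\,\id_N=q\circ y$, which is zero because $q$ does not split. By \eqref{refl}, the non-zero element $\beta_N$ squares to zero.

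For special algebras this has the following consequence: \emph{if $A\neq0$ is separable and $\CA$ is semisimple, then $\C$ is semisimple}. Indeed, $\C_A$ is then semisimple. Every $A$-bimodule $Y$ is thus projective as a right module, so that $AY$ is a projective bimodule. By separability $Y$ is a summand of $AY$. Hence the bimodules form a multi-fusion category. Its dual with respect to $\C_A$ is $\C$ \cite{EO}, and the dual of a multi-fusion category with respect to a semisimple module category is semisimple \cite[Theorem 2.18]{ENO}.

\subsection{An example}

For $n\ge1$ let $H$ be the Hopf algebra generated by a group-like element $g$ and elements $x_1,\dots,x_{2n}$, with
\[
 g^2=1,\qquad gx_i=-x_ig,\qquad x_ix_l=-x_lx_i,\qquad\Delta(x_i)=x_i\otimes1+g\otimes x_i .
\]
Both $H$ and its dual are unimodular, and the square of the antipode is conjugation by $g$. By \cite{KaR} the Drinfeld double $D(H)$ is a factorizable ribbon Hopf algebra with pivot $g$. Thus $\C=D(H)\text{-mod}$ is modular, and it is not semisimple.

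Let $\M$ be the category of finite-dimensional super vector spaces, on which a $D(H)$-module acts through its grading by $g$. This module category is indecomposable and semisimple, hence exact. Since $g$ is the pivot, the supertrace is a module trace. The theorem applies, and gives a logarithmic theory with two elementary boundary conditions and with
\[
 \CA\cong\mathbb C\oplus\mathbb C .
\]
The algebra $\CA$ is determined by $F$. By section \ref{class}, $F$ is therefore not the full center of any special symmetric Frobenius algebra in $\C$.

The example also shows that \eqref{St} cannot be carried over literally. The supertrace of any $f\in\End(P)$ vanishes, since otherwise $\one$ would be a summand of the projective object $PP^*$. By \eqref{trdef} we get $d_N\,t_P(f)=0$ for all $f$, so that $d_N=0$ for all $N$. The $\beta_N$ span $\CA$, so by \eqref{refl} the two-point function vanishes identically on $\CA$. Nevertheless \eqref{main} holds. For simple $M$ and $N$ its left hand side is $\frac12\dim_{\mathbb C}P_k$, so none of the forms $\Omega_k$ vanishes.

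\subsection{Comparison with earlier results}

In the Cardy case $A=\one$ we have $s=t$ and $[M,N]=NM^*$. Then \eqref{main} says that sewing two boundary states gives the fusion rules, as found in \cite{FGSS}.

Finally, let $\C$ be semisimple and $t$ the categorical trace, and let $A$ be simple and special with $m\circ\Delta=\id_A$. Then $s$ is the categorical trace as well, and $d_N=\dim(N)$. We have $\CA=\bigoplus_q\CA_q$, where $\CA_q$ comes from the isotypic component of $U_q\boxtimes U_{\bar q}$ in $F$. The restriction of $\kappa$ to $\CA$ is non-degenerate and pairs $\CA_q$ with $\CA_{\bar q}$. By \eqref{j} the primitive idempotents of $\CA$ are the $d_N\beta_N$ with $N$ simple, so that
\[
 \lambda\circ\eta=\sum_N\dim(N)^2=\dim(A)/S_{0,0}^2 .
\]
The last equality follows by taking dimensions in the reciprocity relation $\sum_k\dim(U_k)[U_kA]=\sum_N\dim(N)[N]$ between classes of modules.

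Let $\omega$ be the restriction of $\kappa$ to $\CA$, rescaled so that $\omega(\eta,\eta)=1$. By \eqref{refl}, the boundary state is determined by the reflection coefficients:
\[
 \omega(\beta_N,z)=\frac{S_{0,0}^2\dim(N)}{\dim(A)}\,b_N(z).
\]
In \eqref{Omega} the $U_k$-line closes to a loop that links one of the two chiral halves of $z$. On $\CA_{\bar q}\times\CA_q$ this gives
\[
 \Omega_k=\frac{S_{k,q}}{S_{0,q}}\;\frac{\dim(A)}{S_{0,0}^2}\;\omega,
\]
up to the convention for which chiral half carries the label $q$. Inserting the last two formulas in \eqref{main} yields \eqref{St}, including its prefactor.

\end{document}
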